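\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Tight Asymptotic Bounds for Strongly Conflict-Avoiding Codes and Completely Irrepressible Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Strongly conflict-avoiding codes (SCACs) and completely irrepressible (CI) sequences guarantee every active user a collision-free packet in each period, even when the users share neither a clock nor slot boundaries.
In 2011, Zhang, Shum and Wong found their optimal asymptotic parameters under the assumption that every codeword is an arithmetic progression, and left a constant-factor gap in general.
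In this paper, we close that gap.
We prove that every SCAC of length $L$ with weight $w$ has at most $L/(4w-4)+O(w/\log w)$ codewords, with an absolute implied constant.
The slope $1/(4w-4)$ is optimal for every $w$, and it follows that the shortest period of a minimum-energy CI set for $M$ users is $(4+o(1))M^2$.
The proof uses Freiman's Theorem to show that a codeword occupying too few residues is concentrated near a finite subgroup of the time circle.
We also treat mixed weights and arbitrary real transmission instants: $M$ users sending $W$ packets per period in total need a period of at least $12M^2-8W-o(M^2)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the collision channel without feedback~\cite{MM85}, each user repeats a fixed transmission pattern and never learns which of its packets were received.
Well-chosen patterns still give every user one successful packet per period, so the period bounds the worst-case delay.
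This makes such schemes suitable for transmit-only sensors with hard deadlines.

If the users agree on slot boundaries, the guarantee is provided by conflict-avoiding codes~\cite{LT05} and user-irrepressible sequences~\cite{SWSC09}.
This paper deals with the fully asynchronous channel of~\cite{ZSW11a,ZSW11b}.
Every packet lasts one unit of time.
User $i$ holds a set $S_i\subseteq\Z_L$ and has an unknown \emph{real} offset $\tau_i$.
It transmits during $[x+\tau_i,x+\tau_i+1)$ modulo $L$ for each $x\in S_i$, and a packet is lost as soon as it overlaps another one.
One packet can therefore destroy two consecutive slots of another user.

\subsection{Strongly Conflict-Avoiding Codes}

For $S\subseteq\Z_L$, write $d(S)\triangleq S-S$ and $d^*(S)\triangleq d(S)\setminus\{0\}$.
A \emph{conflict-avoiding code (CAC)} of length $L$ with weight $w\geq2$ is a family of $w$-subsets of $\Z_L$, the \emph{codewords}, whose sets $d^*(S)$ are pairwise disjoint.
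Equivalently, $|S\cap(S'+\tau)|\leq1$ for all distinct codewords $S,S'$ and all $\tau$.
Let $K(L,w)$ be the largest size of such a code.

Throughout the paper, $h\geq2$ is an integer and
\[
I\triangleq\{0,1,\ldots,h-1\}\subseteq\Z_L .
\]
The channel above corresponds to $h=2$.
Larger values of $h$ will be used for real transmission instants.

\begin{definition}
A family $\C$ of $w$-subsets of $\Z_L$ is an \emph{$h$-separated code} if
\begin{equation}\label{eq:sep}
\big(d^*(S)+I\big)\cap\big(d(S')+I\big)=\emptyset\quad\text{for all distinct } S,S'\in\C.
\end{equation}
Its largest possible size is denoted by $K_h(L,w)$.
A $2$-separated code is called a \emph{strongly conflict-avoiding code (SCAC)}.
\end{definition}

Every $h$-separated code is a CAC.
In terms of
\[
\lambda(S,S')\triangleq\max_{\tau\in\Z_L}|S\cap(S'+\tau+I)|,
\]
condition~\eqref{eq:sep} says exactly that $\lambda(S,S')\leq1$.
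A code is \emph{equi-difference} if all its codewords are arithmetic progressions.

\subsection{Completely Irrepressible Sequences}

\begin{definition}
Sets $S_1,\ldots,S_M\subseteq\Z_L$, where $M\geq2$, are \emph{$h$-irrepressible} if
\[
S_i\not\subseteq\bigcup_{j\neq i}(S_j+\tau_j+I)
\]
for every $i$ and all $\tau_j\in\Z_L$.
When $h=2$, they form a \emph{completely irrepressible (CI)} set of period $L$.
\end{definition}

A relative offset strictly between the integers $\tau$ and $\tau+1$ lets user $j$ destroy the slots $S_j+\tau+\{0,1\}$.
So the CI property is precisely the guarantee of one successful packet per user and period.

Each interfering user can cover any one prescribed element of $S_i$.
Hence $|S_i|\geq M$ for all $i$.
A CI set has \emph{minimum energy} if $|S_i|=M$ for all $i$, and we write $\Phi(M)$ for the shortest period of such a set.
In this case no user may cover two elements of another.
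Minimum-energy CI sets are thus the SCACs with weight $M$ and $M$ codewords, that is,
\begin{equation}\label{eq:Phi}
\Phi(M)=\min\{L:\,K_2(L,M)\geq M\}.
\end{equation}

\subsection{Known Results}

For CACs, the best possible slope was found by Shum and Wong.

\begin{theorem}[\cite{SW10}]\label{thm:SW}
For every $w\geq2$, one has $\limsup_{L\to\infty}K(L,w)/L=1/(2w-2)$.
\end{theorem}

For the asynchronous channel, Zhang, Shum and Wong gave general bounds, together with stronger ones for equi-difference codewords.
Only the stronger ones match the constructions.

\begin{theorem}[\cite{ZSW11a,ZSW11b}]\label{thm:ZSW}
For fixed $w$, the largest size of an equi-difference SCAC of length $L$, divided by $L$, has upper limit $1/(4w-4)$.
The shortest period of an equi-difference minimum-energy CI set for $M$ users is asymptotic to $4M^2$.
\end{theorem}

Zhang, Lo and Wong~\cite{ZLW16} later obtained the slope $1/8$ for all SCACs of weight $3$ and even length.
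To our knowledge, it has remained open whether other codewords can improve on Theorem~\ref{thm:ZSW} in general.

The usual route to such bounds is Kneser's Theorem.
A codeword with too few differences has a nontrivial stabilizer, and each subgroup of $\Z_L$ can serve only one codeword; see~\cite{SWC10,SW10,LWXZ24}.
Applied to $(S+\{0,1\})-S$, however, Kneser's Theorem guarantees only $3w-1$ elements when the stabilizer is trivial.
This leads to the slope $1/(3w-3)$, whereas the slope $1/(4w-4)$ calls for $4w-2$ elements.
The value $3w-1$ does occur, even for prime $L$ (Example~\ref{ex:exc}).

\subsection{Main Contributions}

We keep the strategy of~\cite{SWC10,LWXZ24}, in which each exceptional codeword is charged to a subgroup.
The new point is to allow the finite subgroups of the circle $\R/L\Z$.
They exist in every order, and a codeword only needs to have many elements \emph{close} to one of them.
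Two such codewords collide repeatedly unless the two orders have a bounded common divisor, so there are few of them.

Our results are as follows; Table~\ref{tab:cmp} compares them with earlier work.
\begin{enumerate}[1.]
\item For all $L$ and $w\geq 2$, we have $K_2(L,w)\leq L/(4w-4)+O(w/\log w)$ (Theorem~\ref{thm:main}).
The slope is optimal for every $w$ (Corollary~\ref{cor:slope}).
\item We have $\Phi(M)=(4+o(1))M^2$ (Corollary~\ref{cor:Phi}).
\item A CI set of total weight $W$ has period at least $12M^2-8W-o(M^2)$, even if packets may start at arbitrary real instants (Theorem~\ref{thm:real}).
This is asymptotically tight when $W=(1+o(1))M^2$.
\end{enumerate}

\begin{table}[h]
\centering
\begin{tabular}{l|l|l}
Reference & Tight Bound & Scope\\ \hline\hline
\cite{ZSW11a} & slope $1/(4w-4)$ & equi-difference codes\\
\cite{ZLW16} & slope $1/8$ & $w=3$ and $L$ even\\
Theorem~\ref{thm:main} & slope $1/(4w-4)$ & all codes, all $L$ and $w$\\ \hline
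\cite{ZSW11b} & period $(4+o(1))M^2$ & equi-difference sets of weight $M$\\
Corollary~\ref{cor:Phi} & period $(4+o(1))M^2$ & all sets of weight $M$\\
Theorem~\ref{thm:real} & period $(4+o(1))M^2$ & average weight $M+o(M)$, real instants\\ \hline
\end{tabular}
\caption{Scope of the tight bounds for the asynchronous channel.}
\label{tab:cmp}
\end{table}

Section~\ref{sec:add} describes the structure of exceptional sets.
Section~\ref{sec:scac} counts them and derives the first two results.
Section~\ref{sec:mixed} treats mixed weights and real instants, and Section~\ref{sec:con} concludes.

\section{Additive Combinatorics and Freiman's Theorem}\label{sec:add}

For $x\in\Z_L$, let $\|x\|$ be the least absolute value of an integer congruent to $x$.
A $w$-subset $S$ with $w\geq2$ is \emph{spaced} if $\|x\|\geq h$ for all $x\in d^*(S)$; then $|S+I|=hw$.
Note that $S$ is spaced whenever $\lambda(S,S')\leq1$ for some non-empty $S'$.
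We call a spaced set \emph{exceptional} if
\[
|d(S)+I|<h(2w-1).
\]

For an integer $n\geq1$ and a real $\rho\geq0$, define
\[
B(n,\rho)\triangleq\{x\in\Z_L:\,\|nx\|\leq\rho\}.
\]
These are the residues within distance $\rho/n$ of the subgroup of order $n$ in $\R/L\Z$.
With $e=\gcd(n,L)$, multiplication by $n$ is $e$-to-one onto the multiples of $e$.
Therefore
\begin{equation}\label{eq:B}
|B(n,\rho)|\leq e(2\rho/e+1)\leq2\rho+n.
\end{equation}

\begin{definition}
Let $S$ be a $w$-subset of $\Z_L$, and let $C$ and $n\leq Cw$ be positive integers.
\begin{enumerate}[(i)]
\item $S$ is \emph{$C$-resonant} of order $n$ if some translate of $S$ has at least $\max\{2,w/C\}$ elements in $B(n,Cw)$.
\item $S$ is \emph{$C$-clustered} of order $n$ if $n$ divides $L$, some coset of the subgroup of order $n$ in $\Z_L$ contains at least $n/C$ elements of $S$, and $d^*(S)$ meets $B(n,hn)$.
\end{enumerate}
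\end{definition}

\begin{example}\label{ex:exc}
Let $h=2$, $L=31$ and $w=4$, so that $h(2w-1)=14$.
\begin{center}
\begin{tabular}{l|l|c|l}
$S$ & $d(S)+\{0,1\}$ & size & $S$ lies in\\ \hline
$\{0,8,16,24\}$ & $\{0,1,7,8,9,15,16,17,23,24,25\}$ & $11$ & $B(4,3)$\\
$\{0,2,16,18\}$ & $\{0,1,2,3,13,14,\ldots,19,29,30\}$ & $13$ & $B(2,5)$
\end{tabular}
\end{center}
Both sets are exceptional, although $\Z_{31}$ has no nontrivial proper subgroup.
The second one is not an arithmetic progression.
\end{example}

We use Freiman's Theorem in the following form.

\begin{theorem}[\cite{GR07,TV08}]\label{thm:Freiman}
For every $\kappa\geq1$ and every integer $t\geq1$, there is a constant $C_0$ with the following property.
Let $A\subseteq\Z_L$ satisfy $0\in A$ and $|A-A|\leq\kappa|A|$.
Then there are a subgroup $H$ of $\Z_L$, integers $r,\ell_1,\ldots,\ell_r\geq0$, and a homomorphism $\pi:H\times\Z^r\to\Z_L$ extending the inclusion of $H$, such that the boxes
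\[
P_s\triangleq H\times\prod_{i=1}^r\{-s\ell_i,\ldots,s\ell_i\}
\]
satisfy $A\subseteq\pi(P_1)$ and $|P_t|\leq C_0|A|$, and $\pi$ is injective on $P_t$.
\end{theorem}

This combines three published results.
The Pl\"unnecke--Ruzsa inequality~\cite{TV06} gives $|A+A|\leq\kappa^2|A|$.
By~\cite[Theorem~1.1]{GR07}, $A$ then lies in a coset progression $Q$ of rank $O_\kappa(1)$ and size $O_\kappa(|A|)$.
As $0\in A$, it also lies in the symmetric coset progression $Q-Q$.
By~\cite[Corollary~1.18]{TV08}, the latter is contained in a $t$-proper symmetric coset progression of no larger rank and of size $O_{\kappa,t}(|A|)$.
Being $t$-proper is the injectivity stated above.

\begin{lemma}\label{lem:lift}
For every $\kappa\geq1$ there is $C_1=C_1(\kappa,h)$ such that the following holds for all integers $C\geq C_1$.
Let $S$ be a spaced $w$-subset with $0\in S$ and $|d(S)|\leq\kappa w$, and suppose that $S$ is not $C$-resonant.
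Then there are $H$, $\pi$ and $P_s$ as above such that:
\begin{enumerate}[(i)]
\item $\pi$ is injective on $P_{h+1}$, and $|P_{h+1}|\leq Cw$.
\item There are $\widetilde S\subseteq P_1$ and $v\in P_1$ with $\pi(\widetilde S)=S$ and $\pi(v)=1$.
Moreover, $v=(\eta,au)$ with $\eta\in H$, an integer $a\geq1$, and a primitive vector $u\in\Z^r$.
\item Every coset of $\Lambda\triangleq H\times\Z u$ contains fewer than $\max\{2,w/C\}$ elements of $\widetilde S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $A=S+I$ contains $S$ and $1$, and $|A-A|\leq(2h-1)\kappa w\leq2\kappa|A|$.
Apply Theorem~\ref{thm:Freiman} with $2\kappa$ and $t=h+1$, and put $C_1=hC_0$.
This gives (i) and the lifts $\widetilde S$ and $v$.
If the $\Z^r$-component of $v$ were zero, then $1\in H$, so $L=|H|\leq Cw$.
Then $B(1,Cw)=\Z_L$, and $S$ would be $C$-resonant.
This proves (ii).

For (iii), write $\Lambda\cap P_2=H\times\{ju:\,|j|\leq J\}$.
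We have $a\leq J$ and $|H|J\leq|P_2|\leq Cw$.
So $n\triangleq a|H|$ is at most $Cw$.
Let $z=(\eta',ju)\in\Lambda\cap P_2$.
Since $|H|$ annihilates $H$,
\[
nz=(0,\,a|H|ju)=|H|j\,v.
\]
Applying $\pi$ gives $n\pi(z)=|H|j$ in $\Z_L$, and hence $\pi(z)\in B(n,Cw)$.

Now let $F$ be the part of $\widetilde S$ in one coset of $\Lambda$, and let $x\in F$.
Then $F-x\subseteq\Lambda\cap P_2$, so $S-\pi(x)$ has at least $|F|$ elements in $B(n,Cw)$.
As $S$ is not $C$-resonant, (iii) follows.
\end{proof}

In the setting of Lemma~\ref{lem:lift}, the quotient of $H\times\Z^r$ by $\Lambda$ is isomorphic to $\Z^{r-1}$, which we order lexicographically.
Let $c_1<\cdots<c_m$ be the cosets meeting $\widetilde S$, and call $F_i\triangleq\widetilde S\cap c_i$ the \emph{fibers}.
Put $\widetilde I\triangleq\{0,v,\ldots,(h-1)v\}\subseteq\Lambda$.
Since $\widetilde S-\widetilde S+\widetilde I\subseteq P_{h+1}$,
\begin{equation}\label{eq:bij}
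\pi\text{ maps }\widetilde S-\widetilde S+\widetilde I\text{ bijectively onto }d(S)+I.
\end{equation}

The next lemma classifies the exceptional sets.
Its last step is the classical line-by-line count for sumsets in the plane; see, e.g.,~\cite{GS10}.

\begin{lemma}\label{lem:exc}
There is an integer $C=C(h)$ such that every exceptional set is $C$-resonant or $C$-clustered.
\end{lemma}

\begin{proof}
Take $C\geq\max\{C_1(2h,h),h\}$.
Let $S$ be an exceptional $w$-subset that is not $C$-resonant, translated so that $0\in S$.
Since $|d(S)|<2hw$, Lemma~\ref{lem:lift} applies.
Consider the $\Z^r$-components of the $hw$ elements $x+bv$, where $x\in\widetilde S$ and $0\leq b<h$.

\textit{Case 1: Two of them coincide.}
Say $x+bv$ and $x'+b'v$ differ by an element of $H$, with $(x,b)\neq(x',b')$.
Then $x\neq x'$ because $au\neq0$.
With $n=|H|\leq Cw$, the difference $y=\pi(x-x')\in d^*(S)$ satisfies $ny=n(b'-b)$, so $y\in B(n,hn)$.
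Also, $P_1$ consists of at most $Cw/n$ cosets of $H$, so one of them contains at least $n/C$ elements of $\widetilde S$.
Thus $S$ is $C$-clustered.

\textit{Case 2: They are all distinct.}
Project to $\Z^r$, keeping the same names for the projected sets.
Let $f_i=|F_i|$ and $U_i=F_i+\widetilde I$, so that $|U_i|=hf_i$.
Choose $k\in\{1,m\}$ with $f_k=\max\{f_1,f_m\}$, and let $f=\min\{f_1,f_m\}$.
The sets
\[
U_i-F_1\ \ (2\leq i\leq m),\qquad U_i-F_m\ \ (1\leq i\leq m-1),\qquad U_k-F_k
\]
lie in distinct cosets of $\Z u$, which are respectively positive, negative and zero.
Finite non-empty sets in $\Z^r$ satisfy $|X-Y|\geq|X|+|Y|-1$.
As projection does not increase cardinality, \eqref{eq:bij} yields
\begin{align*}
|d(S)+I|&\geq h(w-f_1)+h(w-f_m)+(m-1)(f_1+f_m-2)+hf_k\\
&\geq 2hw-hf+2(m-1)(f-1)\\
&=h(2w-1)+(f-1)(2m-2-h).
\end{align*}
The last term vanishes if $f=1$.
If $f\geq2$, then Lemma~\ref{lem:lift}(iii) shows that every fiber has fewer than $w/C$ elements.
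So $m>C\geq h$, and the last term is non-negative.
Either way $S$ is not exceptional, and Case~2 cannot occur.
\end{proof}

Section~\ref{sec:mixed} needs a variant in which two translates supply nearly all of the $2hw$ elements.

\begin{lemma}\label{lem:anchor}
For every $0<\varepsilon<1$ there is an integer $C=C(\varepsilon,h)$ with the following property.
If $S$ is a spaced $w$-subset with $w\geq C$ that is not $C$-resonant, then there are $x,y\in S$ with
\[
|(S-x+I)\cap(S-y+I)|\leq\varepsilon hw.
\]
\end{lemma}

\begin{proof}
Take $C\geq\max\{C_1(h/\varepsilon,h),1/\varepsilon\}$, assume $0\in S$, and suppose that no such pair exists.
With $U=S+I$, we then have $|U\cap(U+z)|>\varepsilon hw$ for all $z\in d(S)$.
Since $\sum_{z\in\Z_L}|U\cap(U+z)|=h^2w^2$, it follows that $|d(S)|\leq hw/\varepsilon$.
So Lemma~\ref{lem:lift} applies, and every fiber has at most $\max\{1,w/C\}\leq\varepsilon w$ elements.

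Pick $x\in F_1$ and $y\in F_m$.
The set $\widetilde S-x+\widetilde I$ meets only non-negative cosets of $\Lambda$, and $\widetilde S-y+\widetilde I$ meets only non-positive ones.
Their intersection is therefore contained in $F_1-x+\widetilde I$, which has at most $\varepsilon hw$ elements.
By~\eqref{eq:bij}, the pair $\pi(x),\pi(y)$ contradicts our assumption.
\end{proof}

\section{Asymptotically Optimal SCACs}\label{sec:scac}

\subsection{A construction by dilation}

The following constructions are known~\cite{SWSC09,ZSW11a,ZSW11b}; we include the short proofs.

\begin{proposition}\label{prop:con}
We have $K_h(hL,w)\geq K(L,w)$ and $\Phi(M)\leq(4+o(1))M^2$.
\end{proposition}

\begin{proof}
Map a CAC into $\Z_{hL}$ by $x\mapsto hx$.
All differences become multiples of $h$, so distinct differences give disjoint translates of $I$.
This proves the first claim.

For the second, let $M$ be large and let $p=(1+o(1))M$ be the least prime with $p\geq M$.
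Then $p<2M-1<2p$, so $\Z_{2M-1}\times\Z_p$ is cyclic.
For $g\in\Z_p$, take the codeword $\{j(1,g):\,0\leq j<M\}$.
If $j(1,g)=j'(1,g')$ with $0<|j|,|j'|<M$, the first coordinate gives $j=j'$ and the second gives $g=g'$.
These $p$ codewords thus form a CAC, and $\Phi(M)\leq2p(2M-1)$.
\end{proof}

\subsection{The number of exceptional codewords}

Two sets concentrated near subgroups of the circle must overlap along the intersection of those subgroups.

\begin{lemma}\label{lem:gcd}
Let $1\leq n,n'\leq\rho$ and $s>0$.
Suppose that a translate of $S$ has at least $s$ elements in $B(n,\rho)$, and a translate of $S'$ has at least $s$ elements in $B(n',\rho)$.
Then, for some $\tau\in\Z_L$,
\[
|S\cap(S'+\tau)|\geq\frac{s^2}{45\rho}\cdot\frac{\gcd(n,n')}{\max\{n,n'\}}.
\]
\end{lemma}

\begin{proof}
Let $e=\gcd(n,n')$ and $N=\max\{n,n'\}$.
Write each element of $B(n,\rho)$ as $kL/n+\theta$, with $k\in\Z$ and $|\theta|\leq\rho/n$.
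Cut the range of $\theta$ into $\lceil2N/n\rceil\leq3N/n$ intervals of length at most $\rho/N$.
Classify the elements by their interval and by $k$ modulo $n/e$.
There are at most $3N/e$ classes.
Two elements of one class differ by a multiple of $L/e$ plus a number of absolute value at most $\rho/N$, so their difference is in $B(e,e\rho/N)$.

Hence some translate of $S$ contains a set $F\subseteq B(e,e\rho/N)$ with $|F|\geq se/(3N)$.
In the same way, a translate of $S'$ contains such a set $F'$.
Now $F-F'\subseteq B(e,2e\rho/N)$, so \eqref{eq:B} and $N\leq\rho$ give $|F-F'|\leq5e\rho/N$.
Some element of $F-F'$ therefore has at least
\[
\frac{|F||F'|}{|F-F'|}\geq\frac{s^2e}{45\rho N}
\]
representations, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:count}
A CAC with weight $w\geq2$, of any length, has $O_{C,h}(w/\log w)$ codewords that are $C$-resonant or $C$-clustered.
\end{lemma}

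\begin{proof}
We start with an observation.
Let $D$ be a positive integer, and consider a list of integers in $(D!,Cw]$ in which any two entries have greatest common divisor at most $D$.
No entry divides $D!$, so each has a prime-power divisor exceeding $D$, and different entries have different such divisors.
By Chebyshev's estimate, the list has $O_C(w/\log w)$ entries.

\textit{Clustered codewords.}
Let two of them have orders $n,n'$, and let $e=\gcd(n,n')$.
The unique subgroup of order $e$ in $\Z_L$ lies in the subgroups of orders $n$ and $n'$.
So each of the two codewords has at least $e/C$ elements in one of its cosets.
By averaging over shifts, two of their translates share at least $e/C^2$ elements, whence $e\leq C^2$.
The observation with $D=C^2$ counts the codewords of order greater than $D!$.
Each remaining one has a nonzero difference in $\bigcup_{n\leq D!}B(n,hn)$.
This set has size $O_{C,h}(1)$ by~\eqref{eq:B}, and no two codewords share a nonzero difference.

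\textit{Resonant codewords.}
Each of them has a nonzero difference in $\bigcup_{n\leq Cw}B(n,2Cw)$, so there are at most $5C^2w^2$ of them.
This suffices for bounded $w$.
We may thus assume $w>45C^3D!$, where now $D=45C^4$.
For two resonant codewords of orders $n,n'$, Lemma~\ref{lem:gcd} with $s=w/C$ and $\rho=Cw$ gives
\[
w\gcd(n,n')\leq45C^3\max\{n,n'\}.
\]
It follows that $\gcd(n,n')\leq D$ and $\max\{n,n'\}>D!$.
So at most one of these codewords has order at most $D!$, and the observation counts the others.
\end{proof}

\subsection{Optimal size and optimal period}

We can now prove the main result.

\begin{theorem}\label{thm:main}
For each $h\geq2$ there is a constant $c_h$ such that, for all $L$ and all $w\geq2$,
\[
K_h(L,w)\leq\frac{L}{h(2w-2)}+c_h\frac{w}{\log w}.
\]
\end{theorem}

\begin{proof}
Let $\C$ be an $h$-separated code.
We may assume $|\C|\geq2$, so that all codewords are spaced.
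Let $\mathcal{E}$ be the set of exceptional ones.
Lemmas~\ref{lem:exc} and~\ref{lem:count} give $|\mathcal{E}|\leq c_hw/\log w$.
For $S\in\C\setminus\mathcal{E}$,
\[
|d^*(S)+I|\geq|d(S)+I|-h\geq h(2w-2).
\]
These sets are pairwise disjoint by~\eqref{eq:sep}, so $h(2w-2)(|\C|-|\mathcal{E}|)\leq L$.
\end{proof}

\begin{corollary}\label{cor:slope}
For every $w\geq2$,
\[
\limsup_{L\to\infty}\frac{K_2(L,w)}{L}=\frac{1}{4w-4}.
\]
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:main} with Theorem~\ref{thm:SW} and Proposition~\ref{prop:con}.
\end{proof}

\begin{corollary}\label{cor:Phi}
As $M\to\infty$,
\[
4M^2-O\!\left(\frac{M^2}{\log M}\right)\leq\Phi(M)\leq(4+o(1))M^2.
\]
\end{corollary}

\begin{proof}
By~\eqref{eq:Phi} and Theorem~\ref{thm:main}, $\Phi(M)\geq(4M-4)(M-c_2M/\log M)$.
The upper bound is in Proposition~\ref{prop:con}.
\end{proof}

\begin{remark}
It is essential that the slot length $1$ generates $\Z_L$.
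For a prime $p$, work in the cyclic group $\Z_{3p-1}\times\Z_p$ and replace $I=\{0,1\}$ by $\{0,z\}$ with $z=(p,0)$.
The codewords $S_g=\{j(1,g):\,0\leq j<p\}$, $g\in\Z_p$, satisfy
\[
d^*(S_g)+\{0,z\}=\{j(1,g):\,-p<j<2p,\ j\neq0,p\}.
\]
These sets are pairwise disjoint and avoid $\{0,z\}$.
In this modified problem, $p$ codewords of weight $p$ fit into length $3p^2-p$.
So an argument that treats $1$ as an arbitrary group element cannot go beyond the constant~$3$.
\end{remark}

\section{Mixed-Weight and Unslotted CI Sequences}\label{sec:mixed}

A user with more than $M$ packets can tolerate repeated collisions, so the difference sets need not be disjoint.
We first pass to subsets whose total excess correlation is controlled.
The deletion procedure is adapted from the blocking algorithm of~\cite{SWSC09}.

\begin{lemma}\label{lem:core}
Let $S_1,\ldots,S_M$ be $h$-irrepressible, and let $|S_i|=M+t_i$.
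If $t_i<M$, then there is $R_i\subseteq S_i$ with
\[
|R_i|=M-t_i\qquad\text{and}\qquad\sum_{j\neq i}\big(\lambda(R_i,S_j)-1\big)\leq t_i.
\]
\end{lemma}

\begin{proof}
Start with $R=S_i$, and visit the indices $j\neq i$ in turn.
Let $k_j=\lambda(R,S_j)$ for the current $R$.
If $k_j\geq2$, delete from $R$ the $k_j$ elements covered by a best translate of $S_j+I$; otherwise do nothing.
Let $\mathcal{J}$ be the set of indices causing a deletion, and put $q=\sum_{j\in\mathcal{J}}(k_j-1)\geq|\mathcal{J}|$.

The final set has $|R|=M+t_i-q-|\mathcal{J}|$.
Each of the $M-1-|\mathcal{J}|$ unused users could cover one more element, so irrepressibility forces $|R|\geq M-|\mathcal{J}|$.
Hence $q\leq t_i$ and $|R|\geq M-t_i$.
Let $R_i$ be any $(M-t_i)$-subset of $R$.
Since $\lambda$ is monotone under inclusion, $\lambda(R_i,S_j)\leq k_j$ for all $j\neq i$.
The sum in the statement is therefore at most $q$.
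\end{proof}

The next lemma replaces the prime-power count in Lemma~\ref{lem:count}.

\begin{lemma}\label{lem:nt}
Let $n_1,\ldots,n_k\leq X$ be positive integers, not necessarily distinct, with
\[
\sum_{i,j=1}^k\frac{\gcd(n_i,n_j)}{\max\{n_i,n_j\}}\leq X.
\]
Then $k=o(X)$ as $X\to\infty$, uniformly in the choice of the $n_i$.
\end{lemma}

\begin{proof}
Let $E$ be the set of positive integers up to $X$ with fewer than $\frac12\log\log X$ distinct prime factors.
By the Hardy--Ramanujan Theorem~\cite[Ch.~22]{HW08}, $|E|=o(X)$.
At most $X$ pairs $(i,j)$ have $n_i=n_j$, since each contributes $1$ to the sum.
By the Cauchy--Schwarz inequality, at most $\sqrt{X|E|}=o(X)$ indices have $n_i\in E$.

Let $k'$ be the number of other indices.
For a prime $p$, let $k_p$ count the indices with $p\mid n_i$.
Every positive integer $e$ satisfies $e\geq\sum_{p\mid e}(p-1)$, so
\[
\sum_p(p-1)k_p^2\leq\sum_{i,j}\gcd(n_i,n_j)\leq X^2.
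\]
The Cauchy--Schwarz inequality and Mertens' estimate now give
\[
\Big(\frac{k'}{2}\log\log X\Big)^2\leq\Big(\sum_pk_p\Big)^2\leq X^2\sum_{p\leq X}\frac1{p-1}=O(X^2\log\log X).
\]
Thus $k'=o(X)$ as well.
\end{proof}

\begin{theorem}\label{thm:mixed}
Fix $h\geq2$.
If $S_1,\ldots,S_M\subseteq\Z_L$ are $h$-irrepressible and $W=\sum_i|S_i|$, then
\[
L\geq2h(3M^2-2W)-o(M^2),
\]
where the error term depends only on $h$ and $M$.
\end{theorem}

\begin{proof}
We may assume $W\leq2M^2$.
Fix $0<\varepsilon<1$, take $C$ from Lemma~\ref{lem:anchor}, and let $M$ be large in terms of $\varepsilon$ and $h$.
Put $t_i=|S_i|-M\geq0$, so that $\sum_it_i=W-M^2$.
Let $\mathcal{G}$ be the set of indices with $M-t_i\geq\varepsilon M$.
For $i\in\mathcal{G}$, take $R_i$ from Lemma~\ref{lem:core}, and let $w_i=|R_i|\in[\varepsilon M,M]$.
Since $t_i<M-1$, some $j\neq i$ has $\lambda(R_i,S_j)=1$, so $R_i$ is spaced.
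By monotonicity,
\begin{equation}\label{eq:excess}
\sum_{i,j\in\mathcal{G},\ i\neq j}\big(\lambda(R_i,R_j)-1\big)\leq W-M^2.
\end{equation}

Firstly, we discard the resonant sets.
Let $\mathcal{Z}$ consist of those $i\in\mathcal{G}$ for which $R_i$ is $C$-resonant, say of order $n_i\leq CM$.
Lemma~\ref{lem:gcd} with $s=\varepsilon M/C$ and $\rho=CM$ gives
\[
\lambda(R_i,R_j)\geq\frac{\varepsilon^2M}{45C^3}\cdot\frac{\gcd(n_i,n_j)}{\max\{n_i,n_j\}}\qquad(i,j\in\mathcal{Z},\ i\neq j).
\]
By~\eqref{eq:excess}, the left-hand sides add up to at most $2M^2$.
The terms with $i=j$ contribute at most $M$ to the sum in Lemma~\ref{lem:nt}, so that lemma applies with $X=91C^3M/\varepsilon^2$.
Hence $|\mathcal{Z}|\leq\varepsilon M$.
For $\mathcal{G}'=\mathcal{G}\setminus\mathcal{Z}$, we obtain
\begin{equation}\label{eq:mass}
\sum_{i\in\mathcal{G}'}w_i\geq\sum_{i=1}^M(M-t_i)-2\varepsilon M^2=2M^2-W-2\varepsilon M^2.
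\end{equation}

Secondly, for $i\in\mathcal{G}'$, take $x_i,y_i\in R_i$ from Lemma~\ref{lem:anchor} and define
\[
V_i\triangleq\big((R_i-x_i+I)\cup(R_i-y_i+I)\big)\setminus I.
\]
Then $|V_i|\geq(2-\varepsilon)hw_i-h$.
Let $Y$ and $Y'$ be translates of $R_i$ and $R_j$ that both contain $0$.
The intersection of $Y+I$ and $Y'+I$ contains $I$, and its size is at most
\[
\sum_{b\in I}|(Y+b)\cap(Y'+I)|\leq h\lambda(R_i,R_j).
\]
Adding over the four pairs of translates gives $|V_i\cap V_j|\leq4h(\lambda(R_i,R_j)-1)$ for $i\neq j$.

Finally, with all sums taken over $\mathcal{G}'$, \eqref{eq:excess} and \eqref{eq:mass} yield
\begin{align*}
L&\geq\sum_i|V_i|-\frac12\sum_{i\neq j}|V_i\cap V_j|\\
&\geq2h(2M^2-W-2\varepsilon M^2)-\varepsilon hM^2-hM-2h(W-M^2)\\
&=2h(3M^2-2W)-5\varepsilon hM^2-hM.
\end{align*}
As $\varepsilon$ is arbitrary, the theorem follows.
\end{proof}

A user need not align even its own packets to a grid.
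An \emph{unslotted schedule} of real period $T$ assigns to user $i$ a finite set $X_i\subseteq\R/T\Z$ of starting instants, any two at distance at least $1$.
It is CI if, for all real offsets, every user has a packet that overlaps no packet of another user.
Ordinary CI sets are a special case.

\begin{theorem}\label{thm:real}
Every CI unslotted schedule for $M$ users with $W=\sum_i|X_i|$ has period
\[
T\geq12M^2-8W-o(M^2).
\]
In particular, $W=(1+o(1))M^2$ forces $T\geq(4-o(1))M^2$, and the constant $4$ is best possible.
\end{theorem}

\begin{proof}
Fix an integer $k\geq2$.
Let $L=\lceil kT\rceil$, $\sigma=L/T\geq k$ and $h=2k-1$.
Put $S_i=\{\lfloor\sigma x\rfloor:\,x\in X_i\}\subseteq\Z_L$.
As $\sigma\geq2$, we have $|S_i|=|X_i|$.

Suppose that $x\in X_i$ and $y\in X_j$ satisfy $\lfloor\sigma x\rfloor\in\lfloor\sigma y\rfloor+\tau_j+I$.
Then $\sigma x-\sigma y-(\tau_j+k-1)$ lies in $(-k,k)$ modulo $L$.
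Give user $i$ the offset $0$ and user $j$ the offset $(\tau_j+k-1)/\sigma$.
The two packets then start less than $k/\sigma\leq1$ apart, so they overlap.
A covering of $S_i$ by sets $S_j+\tau_j+I$ would thus destroy all packets of user $i$.
Hence $S_1,\ldots,S_M$ are $h$-irrepressible.

Theorem~\ref{thm:mixed} gives $kT+1\geq(4k-2)(3M^2-2W)-o(M^2)$.
Since $W\geq M^2$,
\[
T\geq12M^2-8W-\frac2kM^2-o(M^2).
\]
This holds for every fixed $k$, which proves the bound.
Sharpness follows from Proposition~\ref{prop:con}.
\end{proof}

\section{Conclusion}\label{sec:con}

We have shown that the equi-difference assumption in Theorem~\ref{thm:ZSW} is unnecessary.
Lemma~\ref{lem:exc} ties every exceptional codeword to a finite subgroup of the time circle, and Lemma~\ref{lem:count} limits the number of such codewords to $O(w/\log w)$.
This gives the optimal slope $1/(4w-4)$ for SCACs and the optimal period $(4+o(1))M^2$ for minimum-energy CI sets.
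By Theorem~\ref{thm:real}, neither real transmission instants nor $o(M)$ extra packets per user can lower the constant $4$.

Two questions are not settled here.
The constant $c_h$ comes from Freiman's Theorem and is very large, so a bound that is useful for short lengths needs a different argument.
Also, Theorem~\ref{thm:real} weakens as the average weight grows and gives nothing from $3M/2$ on.
We do not know whether $4M^2$ remains asymptotically optimal when the weights are unrestricted.

\end{document}
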